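\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\rat}{_{\mathcal{R}}}

\title[Split bundles and $SO(n)$-gauge groups over $S^2$]
{Split bundles and the cohomology of the classifying spaces of
$SO(n)$-gauge groups over $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of Minowa's presentation of the integral cohomology
  ring of $B\G_1(S^2,SO(n))$ for $n=3,4$. The generators are written down
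  rationally, and their integrality is checked on sums of line bundles by
  taking finite differences. We also reprove that the homology has torsion
  exactly when $n\ge5$, and recover the homotopy classification of $SO(3)$-
  and $SO(4)$-gauge groups over a Riemann surface.
\end{abstract}

\maketitle


\section{Introduction}
\label{Intro}

For a compact connected Lie group $G$ and a map $\alpha\colon M\to BG$ from a
finite complex, the \emph{gauge group} $\G_\alpha(M,G)$ consists of the
automorphisms, over the identity of $M$, of the principal bundle classified by
$\alpha$. By \cite{G72,AB83}, its classifying space is the component of
$\alpha$ in a mapping space:
\begin{equation}
  \label{mapping space}
  B\G_\alpha(M,G)\simeq\map(M,BG;\alpha).
\end{equation}
We are concerned with $G=SO(n)$, where $n\ge3$ throughout. Bundles over a
closed Riemann surface $\Sigma_g$ of genus $g$ are then labelled by their
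second Stiefel--Whitney number $k\in\{0,1\}$.

Tsukuda \cite{Ts97} found that $B\G_1(S^2,SO(3))$, unlike $BSO(3)$, has no
torsion in its homology. Bauer, Crabb and Spreafico \cite{BCS01} studied the
$SO(3)$ and $U(2)$ cases, including the integral cohomology, by means of stable
splittings. Takeda \cite{Ta21} gave generators and relations for the cohomology
of $B\G_k(S^2,U(n))$. The corresponding rings in algebraic geometry were
described by Larson \cite{L21}, using a stratification of the stack of bundles
on $\mathbb{P}^1$, and by Anderson \cite{An23}, using the Sato Grassmannian.
Minowa \cite{Mi23} corrected Takeda's presentation and used it to prove the
three theorems below. Later, Kameko \cite{Ka24} settled the torsion question
for $PU(n)$ with the help of Steenrod operations.

The purpose of this paper is to give simpler proofs of Minowa's theorems. Their
statements need some notation. Put
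\[
  P=\Z[c_1,c_2,x_1,x_2,\ldots],\qquad |c_i|=|x_i|=2i.
\]
Let $s_0=1$, and define the Newton polynomials $s_1=x_1$, $s_2=x_1^2-2x_2,\ldots$
by\footnote{These express the power sums in the elementary symmetric functions,
as specified in \cite{Mi23}. In the recursion \cite[(1.2)]{Mi23}, the term
$(-1)nx_n$ is a misprint for $(-1)^{n-1}nx_n$.}
\begin{equation}
  \label{Newton}
  \sum_{i\ge1}s_i\,(-z)^{i-1}
  =\frac{d}{dz}\log\Bigl(1+\sum_{i\ge1}x_iz^i\Bigr).
\end{equation}
For $i\ge2$, put $h_i=s_i-s_{i-1}c_1+s_{i-2}c_2$. The \emph{rational closure}
$J\rat$ of an ideal $J$ is the ideal of those elements that have a nonzero
integer multiple in $J$.

\begin{theorem}[Minowa]
  \label{main1}
  As graded rings,
  \begin{enumerate}
    \item $H^*(B\G_1(S^2,SO(3));\Z)\cong P/((h_2,h_3,\ldots)\rat+(x_1))$;
    \item $H^*(B\G_1(S^2,SO(4));\Z)\cong(P\otimes P)/I$, where
    \[
      I=(h_i\otimes1,\,1\otimes h_i\mid i\ge2)\rat
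      +(c_1\otimes1-1\otimes c_1,\,x_1\otimes1).
    \]
  \end{enumerate}
\end{theorem}

\begin{theorem}[Minowa]
  \label{main2}
  The group $H_*(B\G_1(S^2,SO(n));\Z)$ is torsion free for $n=3,4$, and has
  torsion for every $n\ge5$.
\end{theorem}

\begin{theorem}[Minowa]
  \label{main3}
  For $n=3,4$ and every $g\ge0$,
  \[
    \pi_1(\G_0(\Sigma_g,SO(n)))\cong\Z^{n-2}\oplus\Z/2
    \quad\text{and}\quad
    \pi_1(\G_1(\Sigma_g,SO(n)))\cong\Z^{n-2}.
  \]
\end{theorem}

In particular, the fundamental group tells the two gauge groups apart.

\begin{corollary}
  For $n=3,4$, the homotopy type of $\G_k(\Sigma_g,SO(n))$ determines
  $k\in\{0,1\}$.
\end{corollary}

As in \cite{Mi23}, we first treat $Spin^c(n)$ and then remove the central
circle by the Leray--Hirsch theorem. For unitary bundles of coprime rank and
degree, the latter step goes back to Atiyah and Bott \cite[\S9]{AB83}. The
difference lies in how the two inputs to that step are obtained. In
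\cite{Mi23}, the ring for $Spin^c(3)=U(2)$ comes from Takeda's work, which uses
Bott's presentation of $H^*(\Omega SU(n))$, Bott periodicity and the free
double suspension, followed by a comparison of Poincar\'e series. The
restriction of $x_1$ to the central circle is then found by a separate
divisibility argument at every prime. Here both inputs come from the second
Chern class of a sum of two line bundles, computed in \eqref{restriction}.
Apart from basic facts on bundles and fibrations, the proof of Theorem
\ref{main1} needs only the Leray--Hirsch theorem and the cohomology of
$\Omega S^3$. A split bundle also exhibits the torsion for $n\ge5$, so no
spectral sequence differential has to be computed.

Detecting classes on split bundles is a form of restriction to torus fixed
points, which was used for $\Omega SU(2)$ by Harada, Henriques and Holm
\cite[\S5.4]{HHH04}. Finite differences are the classical tool for
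integer-valued polynomials \cite[Chapter I]{CC97}. Our generators are those of
\cite{Ta21}, and their rational generating series appears in
\cite[Theorem 1.2]{L21}. We claim no priority for any description of the ring
for $U(2)$, including Lemma \ref{integrality} (compare \cite{BCS01}); our
contribution is the short derivation.

Section \ref{Spinc} proves the integrality criterion and treats $Spin^c(3)$ and
$Spin^c(4)$. Theorems \ref{main1}, \ref{main2} and \ref{main3} are then proved
in Sections \ref{Coh}, \ref{Tor} and \ref{Sigmag}, respectively.


\section{The cohomology ring of $B\G_1(S^2,Spin^c(n))$ for $n=3,4$}
\label{Spinc}

In this section we determine the cohomology of
$X_n=\map(S^2,BSpin^c(n);1)$, where
\[
  Spin^c(3)=U(2),\qquad
  Spin^c(4)=\{(g_1,g_2)\in U(2)\times U(2)\mid\det g_1=\det g_2\}
\]
and components are labelled by the degree of the determinant line bundle.
Coefficients are integral unless indicated. For any compact connected Lie group
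$G$, evaluation at the basepoint gives a homotopy fibration
\begin{equation}
  \label{evaluation}
  \Omega_0G\to\map(S^2,BG;k)\xrightarrow{e}BG.
\end{equation}
Since $\pi_2(G)=0$, the total space is simply connected. Its homotopy groups
are finitely generated, and hence so are its homology groups. We will use two
classical facts.

\begin{itemize}
  \item \emph{The Leray--Hirsch theorem.} Let $F\to Z\to B$ be a fibration with
  $B$ simply connected and $H_*(F)$ free of finite type. Homogeneous classes in
  $H^*(Z)$ that restrict to a basis of $H^*(F)$ form a basis of $H^*(Z)$ over
  $H^*(B)$, and likewise with rational coefficients. Such classes exist if
  $H^*(F)$ and $H^*(B)$ vanish in odd degrees, because the Serre spectral
  sequence then collapses.

  \item \emph{The cohomology of $\Omega S^3$} is a divided power algebra: it
  has the $\Z$-basis $\gamma^i/i!$ $(i\ge0)$, where $\gamma$ is either
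  generator of $H^2(\Omega S^3)\cong\Z$
  \cite[Proposition 3.22 and Theorem 4J.1]{H02}.
\end{itemize}

We begin with $G=U(2)$, for which the fiber of \eqref{evaluation} is
$\Omega S^3$. By these facts, $H^*(X_3)$ is a free module over
$R=H^*(BU(2))=\Z[c_1,c_2]$ on classes $y_i$ of degree $2i$ that restrict to
$\gamma^i/i!$. In particular, it is a subring of $H^*(X_3;\Q)$.

Let $\eta$ be the complex line bundle of degree one over $S^2$, and put
$u=c_1(\eta)$. Let $E$ be the rank two bundle classified by the evaluation map
$S^2\times X_3\to BU(2)$. Using the K\"unneth formula, define $x\in H^2(X_3)$ by
\[
  c_2(E)=c_2+u\,(c_1-x).
\]
Let $L_1,L_2$ be the universal line bundles over $BT=BS^1\times BS^1$, so that
$H^*(BT)=\Z[t_1,t_2]$ with $t_i=c_1(L_i)$. For each $a\in\Z$, the split bundle
\[
  (\eta^{a}\otimes L_1)\oplus(\eta^{1-a}\otimes L_2)
\]
over $S^2\times BT$ defines, by adjunction, a map $f_a\colon BT\to X_3$. Its
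Chern roots are $t_1+au$ and $t_2+(1-a)u$. Since $u^2=0$, we obtain
\begin{equation}
  \label{restriction}
  f_a^*(c_1)=t_1+t_2,\qquad f_a^*(c_2)=t_1t_2,\qquad
  f_a^*(x)=at_1+(1-a)t_2.
\end{equation}

\begin{lemma}
  \label{rational}
  The class $x$ restricts to a generator of $H^2(\Omega S^3)$, and
  $H^*(X_3;\Q)$ is the polynomial ring $\Q[c_1,c_2,x]$.
\end{lemma}

\begin{proof}
  The group $H^2(X_3)$ is free of rank two, and $f_1^*$ sends $x,c_1$ to the
  basis $t_1,t_1+t_2$ of $H^2(BT)$. A surjection $\Z^2\to\Z^2$ is bijective, so
  $x,c_1$ is a basis of $H^2(X_3)$. Restriction to the fiber is onto and kills
  $c_1$, which gives the first claim. The second follows from the rational
  Leray--Hirsch theorem applied to the powers of $x$.
\end{proof}

From now on we take $\gamma$ to be the restriction of $x$. Restriction to the
fiber is then given by setting $c_1=c_2=0$. As $y_i$ is homogeneous, it follows
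that
\begin{equation}
  \label{leading}
  y_i=x^i/i!+(\text{terms of lower degree in }x).
\end{equation}

\begin{lemma}
  \label{integrality}
  A class $y\in\Q[c_1,c_2,x]$ lies in $H^*(X_3)$ if and only if
  $f_a^*(y)\in\Z[t_1,t_2]$ for all $a\in\Z$.
\end{lemma}

\begin{proof}
  The condition is clearly necessary. Suppose that it holds, and write
  $y=r_0y_0+\cdots+r_dy_d$ with $r_i\in\Q[c_1,c_2]$. Identify $\Q[c_1,c_2]$
  with the ring of symmetric polynomials in $t_1,t_2$. By \eqref{restriction}
  and \eqref{leading}, $f_a^*(y)$ is a polynomial in $a$ of degree at most $d$,
  in which $a^d$ has coefficient $r_d\cdot(t_1-t_2)^d/d!$. Its $d$-th finite
  difference is therefore
  \[
    \sum_{a=0}^d(-1)^{d-a}\binom{d}{a}f_a^*(y)=r_d\cdot(t_1-t_2)^d.
  \]
  The left side has integer coefficients, and $(t_1-t_2)^d$ is monic in $t_1$,
  so $r_d\in\Z[t_1,t_2]$. Being symmetric, $r_d$ lies in $R$. Thus
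  $r_dy_d\in H^*(X_3)$, and induction on $d$ applies to $y-r_dy_d$.
\end{proof}

Put $J=(h_2,h_3,\ldots)\rat\subset P$ and $x_0=1$.

\begin{proposition}
  \label{X3}
  There is an isomorphism of graded $R$-algebras $P/J\cong H^*(X_3)$ sending
  $x_1$ to $x$. The images of the $x_i$ $(i\ge0)$ restrict to $\gamma^i/i!$ and
  form an $R$-basis.
\end{proposition}

\begin{proof}
  By \eqref{Newton}, $h_i$ is $\pm ix_i$ plus a polynomial in
  $c_1,c_2,x_1,\ldots,x_{i-1}$. Hence $P\otimes\Q$ is the polynomial ring on
  $c_1,c_2,x_1,h_2,h_3,\ldots$, and there is a graded $R$-algebra map
  \[
    \varphi\colon P\to\Q[c_1,c_2,x],\qquad
    \varphi(x_1)=x,\quad\varphi(h_i)=0,
  \]
  whose kernel is exactly $J$. We show that its image is $H^*(X_3)$.

  Both $t_1$ and $t_2$ are roots of $t^2-c_1t+c_2$, so the sequence
  $at_1^i+(1-a)t_2^i$ satisfies the recursion $h_i=0$. It agrees with
  $f_a^*\varphi(s_i)$ for $i=0,1$ by \eqref{restriction}, and hence for all
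  $i$. Integrating \eqref{Newton}, we get
  \[
    \sum_{i\ge0}f_a^*\varphi(x_i)\,z^i=(1+t_1z)^a(1+t_2z)^{1-a}.
  \]
  The right side has integer coefficients, so $\varphi(P)\subset H^*(X_3)$ by
  Lemma \ref{integrality}.

  On the fiber we have $c_1=c_2=0$, so $\varphi(s_i)$ restricts to zero for
  $i\ge2$. By \eqref{Newton}, the series $\sum\varphi(x_i)z^i$ restricts to
  $\exp(\gamma z)$. The Leray--Hirsch theorem now shows that the $\varphi(x_i)$
  form an $R$-basis of $H^*(X_3)$.
\end{proof}

For example, $\varphi(x_2)=(x^2-c_1x+c_2)/2$ is integral because $f_a^*$ sends
it to $\binom a2(t_1-t_2)^2$.

We identify $A=P/J$ with $H^*(X_3)$. The two projections $Spin^c(4)\to U(2)$
induce maps $p_1,p_2\colon X_4\to X_3$. Put
$J'=(h_i\otimes1,\,1\otimes h_i\mid i\ge2)\rat\subset P\otimes P$.

\begin{proposition}
  \label{X4}
  The ring $H^*(X_4)$ is torsion free, and $p_1,p_2$ induce an isomorphism
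  \[
    (P\otimes P)/(J'+(c_1\otimes1-1\otimes c_1))\cong H^*(X_4).
  \]
\end{proposition}

\begin{proof}
  The Leray--Hirsch theorem for
  $BSU(2)\times BSU(2)\to BSpin^c(4)\xrightarrow{\det}BS^1$, applied to the
  monomials in the two second Chern classes, gives
  $H^*(BSpin^c(4))=R\otimes_{\Z[c_1]}R$. The inclusion
  $Spin^c(4)\to U(2)\times U(2)$ is an isomorphism on $\pi_i$ for $i\ge2$, so
  $(p_1,p_2)$ identifies the fiber of $e\colon X_4\to BSpin^c(4)$ with
  $\Omega S^3\times\Omega S^3$. By Proposition \ref{X3} and the Leray--Hirsch
  theorem, the classes $p_1^*(x_i)\,p_2^*(x_j)$ $(i,j\ge0)$ form a basis of
  $H^*(X_4)$ over $R\otimes_{\Z[c_1]}R$. Thus $H^*(X_4)$ is torsion free, and
  the ring map
  \[
    (A\otimes A)/(c_1\otimes1-1\otimes c_1)=A\otimes_{\Z[c_1]}A\to H^*(X_4)
  \]
  is bijective, since it takes a basis to a basis.

  Finally, the kernel $J\otimes P+P\otimes J$ of $P\otimes P\to A\otimes A$
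  contains all $h_i\otimes1$ and $1\otimes h_i$, and is contained in $J'$. As
  $A\otimes A$ is torsion free, this kernel is its own rational closure, and so
  it equals $J'$.
\end{proof}


\section{The cohomology ring of $B\G_1(S^2,SO(n))$ for $n=3,4$}
\label{Coh}

We now pass from $X_n$ to $Y_n=\map(S^2,BSO(n);1)\simeq B\G_1(S^2,SO(n))$.

\begin{proof}[Proof of Theorem \ref{main1}]
  The group $SO(n)$ is the quotient of $Spin^c(n)$ by the central circle of
  scalars, embedded diagonally when $n=4$. Hence $BSpin^c(n)\to BSO(n)$ is a
  principal $BS^1$-fibration, in which $BS^1$ acts by tensoring with a line
  bundle. It is onto on $\pi_2$, so it sends the class of degree one to the
  nontrivial class. Applying $\map(S^2,-)$ gives a principal fibration with
  group $\map(S^2,BS^1)$. Tensoring with a line bundle of degree $d$ changes
  the degree by $2d$, so only the identity component of this group preserves
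  $X_n$. That component is equivalent to its subspace $BS^1$ of constant maps.
  We therefore have a homotopy fibration
  \[
    BS^1\xrightarrow{j}X_n\to Y_n,
  \]
  where $j$ is the orbit map of any point of $X_n$. We choose the point given
  by $\eta\oplus\C$, taken twice when $n=4$.

  Put $\xi=x$ for $n=3$ and $\xi=p_1^*(x)$ for $n=4$. The map $j$ for $n=3$,
  and the map $p_1\circ j$ for $n=4$, corresponds to the bundle
  $(\eta\otimes L)\oplus L$ over $S^2\times BS^1$, where $L$ is the universal
  line bundle. It is thus the restriction of $f_1$ to the diagonal of $BT$, and
  \eqref{restriction} gives $j^*(\xi)=c_1(L)$. By the Leray--Hirsch theorem,
  $1,\xi,\xi^2,\ldots$ is a basis of $H^*(X_n)$ over $H^*(Y_n)$; that is,
  \begin{equation}
    \label{splitting}
    H^*(X_n)=H^*(Y_n)[\xi]
  \end{equation}
  is a polynomial extension. Consequently $H^*(Y_n)\cong H^*(X_n)/(\xi)$. In
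  Propositions \ref{X3} and \ref{X4}, the class $\xi$ corresponds to $x_1$ and
  $x_1\otimes1$, respectively, which gives both presentations.
\end{proof}


\section{Torsion in the homology of $B\G_1(S^2,SO(n))$}
\label{Tor}

For $n\ge5$, one more split bundle produces a torsion class directly.

\begin{proof}[Proof of Theorem \ref{main2}]
  For $n=3,4$, the ring $H^*(Y_n)$ embeds in the torsion free ring $H^*(X_n)$
  by \eqref{splitting}. Since $H_*(Y_n)$ is of finite type, it is torsion free
  by the universal coefficient theorem.

  Let $n\ge5$, and let $V$ be the universal oriented vector bundle over
  $BSO(n-2)$. The real bundle $\eta_\R$ underlying $\eta$ has $w_2\ne0$, so the
  bundle $\eta_\R\oplus V$ over $S^2\times BSO(n-2)$ defines a map
  $BSO(n-2)\to Y_n$. The composite
  \[
    BSO(n-2)\to Y_n\xrightarrow{e}BSO(n)
  \]
  classifies $\R^2\oplus V$, and so is the standard inclusion. As $n-2\ge3$, it
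  is an isomorphism on $H_2\cong\pi_2\cong\Z/2$. Hence $\Z/2$ is a direct
  summand of $H_2(Y_n)$.
\end{proof}


\section{The homotopy types of $\G_k(\Sigma_g,SO(n))$ for $n=3,4$}
\label{Sigmag}

It remains to compute the fundamental groups. Let $G=SO(n)$ with $n=3,4$, so
that
\[
  \pi_2(BG)\cong\Z/2,\qquad\pi_3(BG)=0,\qquad\pi_4(BG)\cong\Z^{n-2}.
\]
By \eqref{mapping space}, the group in question is
$\pi_2(\map(\Sigma_g,BG;k))$. For $g=0$, the fibration \eqref{evaluation} gives
an exact sequence
\begin{equation}
  \label{extension}
  0\to\Z^{n-2}\to\pi_2(\map(S^2,BG;k))\xrightarrow{e_*}\Z/2\to0.
\end{equation}
In \cite{Mi23}, the general case is reduced to this one by adapting a
decomposition of Theriault \cite{Th10}. The following weaker statement is
enough.

\begin{lemma}
  \label{genus}
  The map $\rho\colon\Sigma_g\to S^2$ collapsing the $1$-skeleton of the
  standard cell structure induces an isomorphism
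  $\pi_2(\map(S^2,BG;k))\cong\pi_2(\map(\Sigma_g,BG;k))$.
\end{lemma}

\begin{proof}
  Write $\map_*$ for based maps. As $\pi_3(BG)=0$, evaluation gives an exact
  sequence
  \[
    0\to\pi_2(\map_*(\Sigma_g,BG;k))\to\pi_2(\map(\Sigma_g,BG;k))
    \xrightarrow{e_*}\Z/2.
  \]
  The map $\rho^*$ sends \eqref{extension} to this sequence and is the identity
  on $\Z/2$, so $e_*$ is again onto. By the five lemma, it suffices to show
  that $\rho^*$ is bijective on the left terms. The coaction
  $\Sigma_g\to\Sigma_g\vee S^2$ identifies the components of the based mapping
  space up to homotopy, compatibly with $\rho^*$, so for this purpose we may
  take $k=0$. Then $\rho^*$ is the map
  $[S^4,BG]\to[S^2\wedge\Sigma_g,BG]$. The top cell of $\Sigma_g$ is attached
  by a product of commutators, whose suspension is null-homotopic. Hence
  $S^2\wedge\Sigma_g\simeq S^4\vee\bigvee_{2g}S^3$, with $1\wedge\rho$ the
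  projection onto $S^4$. The claim follows from $\pi_3(BG)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
  By Lemma \ref{genus}, we need only identify the middle group of
  \eqref{extension}. For $k=0$, the constant maps give a section of $e$, so the
  group is $\Z^{n-2}\oplus\Z/2$. For $k=1$, it is $\pi_2(Y_n)\cong H_2(Y_n)$ by
  the Hurewicz theorem. This group is torsion free by Theorem \ref{main2}, and
  finitely generated of rank $n-2$ by \eqref{extension}, so it is $\Z^{n-2}$.
\end{proof}


\end{document}
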